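\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\pf{\medbreak\noindent{\bf Proof:}\enspace}
\def\qed{\enspace{\bf QED}\medbreak}
\def\half{{\textstyle \frac{1}{2}}}
\def\la{\langle}
\def\ra{\rangle}

\title{A Short Proof of Convexity and Ratio Bounds \\
for a Class of Regularizations of $1/|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the results of Ruskai and Werner on the
regularized Coulomb potentials
$V_m(x)=\frac{2e^{x^2}}{\Gamma(m+1)}\int_x^\infty (t^2-x^2)^m e^{-t^2}dt$.
These state that $1/V_m$ is convex, and that $V_m/V_{m-1}$ is increasing
and lies between two algebraic functions with optimal constants.
Convexity is obtained by differentiating a second order equation once,
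and it is equivalent to the upper bound. The lower bound and the
monotonicity come from the Cauchy--Schwarz inequality. No induction or
machine computation is needed, and all real $m\geq 0$ are treated together.

The argument also applies to the functions $V_m^p$ in which the exponent
$2$ is replaced by $p$. It shows that $(V_m^p)^{-1/(p-1)}$, and hence
$1/V_m^p$, is convex for all $p\geq 2$ and $m\geq 0$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and background}

For $x>0$, $m>-1$ and $p>0$, consider
\begin{equation}\label{def}
V_m^p(x)=\frac{pe^{x^p}}{\Gamma(m+1)}\int_x^\infty (t^p-x^p)^m e^{-t^p}dt
=\frac{1}{\Gamma(m+1)}\int_0^\infty\frac{u^m e^{-u}}{(x^p+u)^{(p-1)/p}}\,du ,
\end{equation}
the two integrals being related by $u=t^p-x^p$. We abbreviate $V_m^2$ to
$V_m$ and put $V_{-1}(x)=1/x$. When $m\geq 0$, monotone convergence shows
that $V_m^p$ extends continuously to $x=0$, with a finite positive value.

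For integer $m$, the function $V_m$ is the Coulomb potential averaged over
a Landau state. It appears in one-dimensional models of atoms in strong
magnetic fields, and these models led to the question of whether $1/V_m$
is convex \cite{BR,BRW}. Since $V_0$ is a rescaled Mills ratio, the case
$m=0$ goes back to Sampford \cite{Sa}. Other proofs in that case can be
found in \cite{SzW,GU,FS}.

Ruskai and Werner \cite{RW} proved convexity for every integer $m\geq 0$.
They deduced it from the upper of two optimal bounds on $V_m/V_{m-1}$.
Both bounds were established by induction on $m$, through differential
inequalities whose verification involves repeated squaring and
differentiation and was checked by computer algebra. The lower bound
needed separate arguments for $m=1,2,3$. Alzer \cite{A} later showed that,
for real $m>-1$, the function $1/V_m$ is convex exactly when $m\geq 0$.
He also extended the monotonicity of the ratio to real indices; see the
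account in \cite{BP}.

We prove all of these statements directly from (\ref{def}). The four
elementary facts that we need are collected in Section \ref{sect:props},
and Section \ref{sect:summary} describes the method and its origins.
Section \ref{sect:ineq} states the ratio bounds and proves convexity.
Section \ref{sect:pfs} derives the bounds and their optimality, and then
turns to general $p$.

\subsection{Properties of $V_m(x)$}\label{sect:props}

Fix $m>-1$, and write
$\la f\ra=\frac{1}{\Gamma(m+1)}\int_0^\infty f(u)\,u^m e^{-u}du$, so that
$\la 1\ra=1$ and $\la u\ra=m+1$. With $y=x^2>0$, let
\[
A=\la (y+u)^{-1/2}\ra=V_m(x),\qquad
B=\la (y+u)^{-3/2}\ra,\qquad
C=\la (y+u)^{-5/2}\ra .
\]
These are smooth positive functions of $y$, and may be differentiated
under the integral sign. A prime always denotes $d/dx$.

\begin{itemize}
\item[a)] $V_m'=-xB<0$ and $V_m''=3yC-B$.

Both formulas follow from $dA/dy=-\half B$ and $dB/dy=-\frac32 C$.

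\item[b)] $yB<A$ and $B^2<AC$.

The first holds because $A-yB=\la u(y+u)^{-3/2}\ra$. The second is the
Cauchy--Schwarz inequality for $(y+u)^{-1/4}$ and $(y+u)^{-5/4}$, which
are not proportional.

\item[c)] We have
\begin{equation}\label{ABC}
3yC+(2y+2m-1)B=2A ,
\end{equation}
and therefore, by (a),
\begin{equation}\label{ode}
V_m''=2A-2(y+m)B=2V_m+2\Big(x+\frac{m}{x}\Big)V_m' .
\end{equation}
Indeed, $u^{m+1}e^{-u}(y+u)^{-3/2}$ vanishes at $u=0$ and at infinity, so
its $u$-derivative has integral zero. Writing $u=(y+u)-y$, this says that
\[
(m+1)B-(A-yB)-{\textstyle\frac32}(B-yC)=0 ,
\]
which is (\ref{ABC}).

\item[d)] $V_{m-1}=A+\half B$ for $m\geq 0$.

The right side equals
$-\frac{1}{\Gamma(m+1)}\int_0^\infty u^m\frac{d}{du}
\big[e^{-u}(y+u)^{-1/2}\big]du$. This is $1/x$ when $m=0$, and an
integration by parts turns it into $V_{m-1}$ when $m>0$.
\end{itemize}

None of these facts is new. Equation (\ref{ode}) is Kummer's equation in
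the variable $x$ (see \cite{BP} for the connection with Tricomi's
function), and (d) is equivalent to the differentiation formula of
\cite{RW}.

\subsection{Convexity summary}\label{sect:summary}

We reverse the order of the argument in \cite{RW} and prove convexity
first. Put $h=1/V_m$. When the equation satisfied by $h$ is
differentiated, two terms cancel, and what remains shows that $h'''<0$
wherever $h''\leq 0$. This is impossible for an increasing function on a
half-line unless $h''>0$ throughout. No comparison function has to be
found, and no expansion at $0$ or $\infty$ is required.

The principle of examining the derivative of a quantity at the points
where it has the wrong sign is an old one. As we recall it, Sampford's
proof for $m=0$ is of this kind, and it is the closest precedent for ours.
The principle is also used in Section 4.1 of \cite{RW}, and it underlies
the Riccati equation methods surveyed by Segura \cite{Se}. Our contribution
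is to apply it to $h''$ itself, through the identities (\ref{key}) and
(\ref{keyp}), and to observe that the lower ratio bound is only (b)
combined with (\ref{ABC}).

For general $p$, convexity of $1/V_m^p$ is due to Mascioni \cite{Mas} when
$m=0$ and $p\geq 2$. A proof for integer $m$ and $2\leq p\leq 4$ is
sketched in \cite{RW}, where the case of all $p\geq 2$ is raised as a
problem. Theorem \ref{thm:p} settles it in a stronger form. We have not
found that theorem, or the lower ratio bound for non-integer $m$, in the
literature. However, we know \cite{A} only from its abstract and from
\cite{BP}, so we have not compared our proof with Alzer's line by line.

\section{Inequalities and Convexity}\label{sect:ineq}

\subsection{Ratio bounds}

For $m\geq 0$ let $R_m(x)=V_m(x)/V_{m-1}(x)$. The comparison functions of
\cite{RW} are
\begin{equation}\label{G}
G_k^\nu(y)=\frac{ky}{(k-1)y-\nu+\sqrt{(y+\nu)^2+ky}},
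\qquad k>0,\quad \nu\in{\bf R},\quad y>0 .
\end{equation}

\begin{thm}\label{thm:ratio}
For all real $m\geq 0$ and all $x>0$,
\begin{equation}\label{bounds}
G_8^{m-1}(x^2)<R_m(x)<G_4^m(x^2).
\end{equation}
For each fixed $m$, the constant $8$ cannot be increased and the constant
$4$ cannot be decreased.
\end{thm}

\begin{thm}\label{thm:inc}
For all real $m\geq 0$, the function $R_m$ is strictly increasing on
$(0,\infty)$.
\end{thm}

Both theorems are proved in Section \ref{sect:pfs}. The convexity theorem,
to which we now turn, does not depend on them.

\subsection{Convexity of $1/V_m$}

\begin{thm}\label{thm:convex}
For all real $m\geq 0$ we have $(1/V_m)''>0$ on $(0,\infty)$. Hence
$1/V_m$ is strictly convex on $[0,\infty)$.
\end{thm}

\pf Let $h=1/V_m$, so that $h>0$ and, by (a), $h'>0$. Substituting
$V_m=1/h$ in (\ref{ode}) gives
\[
\half h''=\frac{(h')^2}{h}+\Big(x+\frac mx\Big)h'-h .
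\]
When we differentiate, the term $h'$ coming from $xh'$ cancels the one
coming from $-h$, and we are left with
\begin{equation}\label{key}
\half h'''=\Big(\frac{2h'}{h}+x+\frac mx\Big)h''
-\frac{(h')^3}{h^2}-\frac{m\,h'}{x^2}.
\end{equation}
Thus $h'''<0$ at every point where $h''\leq 0$.

Suppose that $h''(x_0)\leq 0$ for some $x_0>0$. For any $x_1>x_0$, the
minimum of $h''$ on $[x_0,x_1]$ is non-positive. So $h'''<0$ at any point
where the minimum is attained, and such a point can only be $x_1$. This
means that $h''$ is strictly decreasing on $[x_0,\infty)$. Then
$h''\leq h''(x_0+1)<0$ on $[x_0+1,\infty)$, which forces
$h'\to-\infty$ and contradicts $h'>0$. \qed

The restriction on $m$ cannot be relaxed, as Alzer showed. We include a
short proof, although the result is not needed later.

\begin{prop}
If $-1<m<0$, then $1/V_m$ is not convex on $(0,\infty)$.
\end{prop}

\pf Let $0<x\leq 1$, and let $c_1,c_2,c_3$ denote positive constants
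depending only on $m$. Restricting the integral defining $B$ to $u<x^2$
gives $B\geq c_1x^{2m-1}$. Next, put $\delta=m^2\in(0,1)$. Since
$x^2+u\geq x^{2\delta}u^{1-\delta}$, we have
\[
A\leq x^{-\delta}\la u^{(\delta-1)/2}\ra=c_2x^{-m^2} .
\]
The last average is finite because
$m+1+\half(\delta-1)=\half(m+1)^2>0$. Therefore
$(1/V_m)'=xB/A^2\geq c_3x^{2m(m+1)}$. This tends to $+\infty$ as
$x\to 0$, so the derivative is not increasing. \qed

\section{Proof of Ratio Bounds}\label{sect:pfs}

\subsection{Reduction to a quadratic}

Let $m\geq 0$, and keep the notation $y=x^2$. Define
\[
z=\frac{2A}{B},\qquad q_k^\nu(t)=t^2-2(y+\nu)t-ky .
\]
The polynomial $q_k^\nu$ has one negative root and one positive root, the
latter being $Z_k^\nu=y+\nu+\sqrt{(y+\nu)^2+ky}$.

\begin{lemma}\label{lem:quad}
We have $R_m(x)=z/(1+z)$ and $G_k^\nu(y)=Z_k^\nu/(1+Z_k^\nu)$.
Consequently the three numbers
\[
R_m(x)-G_k^\nu(y),\qquad z-Z_k^\nu,\qquad q_k^\nu(z)
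\]
have the same sign.
\end{lemma}

\pf The first formula is (d). For the second, note that
$ky/Z_k^\nu=\sqrt{(y+\nu)^2+ky}-y-\nu$, so the denominator in (\ref{G})
is $ky\,(1+1/Z_k^\nu)$. The last claim follows because $z>0$ and
$t/(1+t)$ increases for $t>0$. \qed

\subsection{Proof of Theorems \ref{thm:ratio} and \ref{thm:inc}}

By (a) and (\ref{ode}),
\[
V_m^3\,(1/V_m)''=2(V_m')^2-V_mV_m''
=2yB^2-2A^2+2(y+m)AB=-\half B^2\,q_4^m(z).
\]
Theorem \ref{thm:convex} therefore says that $q_4^m(z)<0$. By Lemma
\ref{lem:quad}, this is the upper bound in (\ref{bounds}).

For the lower bound, multiply (\ref{ABC}) by $2A/B^2$ and use $AC>B^2$:
\begin{equation}\label{six}
z^2-(2y+2m-1)z=6y\,\frac{AC}{B^2}>6y .
\end{equation}
The other inequality in (b) reads $z>2y$. Adding it to (\ref{six}) gives
$q_8^{m-1}(z)>0$, which is the lower bound.

Finally, the derivatives of $A$ and $B$ listed in (a) give
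$dz/dy=3AC/B^2-1>0$. So $R_m=z/(1+z)$ is strictly increasing. This proves
Theorem \ref{thm:inc}, and all of Theorem \ref{thm:ratio} except for
optimality, which is treated next. \qed

\noindent{\bf Remark:} For $m\geq 1$ the inequalities (\ref{bounds})
remain strict in the limit $x\to 0$. Since
$V_m(0)=\Gamma(m+\half)/\Gamma(m+1)$, they become
$\frac{2m-2}{2m-1}<\frac{2m-1}{2m}<\frac{2m}{2m+1}$.

\subsection{Optimality of bounds}

As $y\to\infty$, dominated convergence gives
\[
z-2y=\frac{2\la u\,(1+u/y)^{-3/2}\ra}{\la (1+u/y)^{-3/2}\ra}
\longrightarrow 2(m+1),
\]
while $Z_k^\nu-2y\to 2\nu+k/2$. By Lemma \ref{lem:quad}, for large $x$
the difference $R_m(x)-G_k^\nu(x^2)$ has the sign of
\begin{equation}\label{sign}
4(m+1-\nu)-k ,
\end{equation}
provided that this number is not zero. Taking $\nu=m$ shows that the upper
bound fails for every $k<4$. Taking $\nu=m-1$ shows that the lower bound
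fails for every $k>8$. The proof of Theorem \ref{thm:ratio} is now
complete. \qed

In particular, a lower bound $G_k^{m-1}$ with $k>8$ cannot hold on the
whole half-line even for one fixed $m$, contrary to a remark in
Section 4.2 of \cite{RW}. An improvement is possible if the index is
changed instead. The same section mentions the possibility of bounds with
index $m-\half$, and our proof already contains one.

\begin{prop}
For all real $m\geq 0$ and $x>0$,
\[
G_8^{m-1}(x^2)<G_6^{m-1/2}(x^2)<R_m(x),
\]
and the second inequality fails for large $x$ if $6$ is replaced by a
larger number.
\end{prop}

\pf Inequality (\ref{six}) says that $q_6^{m-1/2}(z)>0$, which is the
second inequality. Its optimality follows from (\ref{sign}). For the
first, let $Z=Z_6^{m-1/2}$. Since $q_6^{m-1/2}(2y)=-4(m+1)y<0$, we have
$Z>2y$. Then $q_8^{m-1}(Z)=Z-2y>0$, so $Z>Z_8^{m-1}$. \qed

\subsection{Extensions to general $p$}

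For large $x$ the function $V_m^p$ behaves like $x^{1-p}$, so the natural
analogue of $1/V_m$ is $(V_m^p)^{-1/(p-1)}$. With this choice, identity
(\ref{key}) acquires just one new term, and that term has the right sign.

\begin{thm}\label{thm:p}
Let $p\geq 2$, $m\geq 0$ and $\theta>0$. Then $(V_m^p)^{-\theta}$ is
strictly convex on $[0,\infty)$ if $\theta\geq 1/(p-1)$, and is not convex
otherwise. In particular, $1/V_m^p$ is strictly convex.
\end{thm}

\pf Write $V=V_m^p$. We now take $y=x^p$ and $a=(p-1)/p$, and redefine
\[
A=\la (y+u)^{-a}\ra=V,\qquad B=\la (y+u)^{-a-1}\ra,\qquad
C=\la (y+u)^{-a-2}\ra .
\]
Integrating the $u$-derivative of $u^{m+1}e^{-u}(y+u)^{-a-1}$, as in (c),
gives $(a+1)yC+(y+m-a)B=A$. Since $V'=-(p-1)x^{p-1}B$, it follows that
\[
V''=p(p-1)x^{p-2}\big[(a+1)yC-aB\big]
=p(p-1)x^{p-2}V+p\Big(x^{p-1}+\frac mx\Big)V' .
\]
Let $h=V^{-1/(p-1)}$. Then
\begin{equation}\label{log}
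0<\frac{xh'}{h}=\frac{yB}{A}<1 ,
\end{equation}
and substituting $V=h^{1-p}$ in the equation for $V$ yields
\[
\frac{h''}{p}=\frac{(h')^2}{h}+\Big(x^{p-1}+\frac mx\Big)h'-x^{p-2}h .
\]
One differentiation gives
\begin{equation}\label{keyp}
\frac{h'''}{p}=\Big(\frac{2h'}{h}+x^{p-1}+\frac mx\Big)h''
-\frac{(h')^3}{h^2}-\frac{m\,h'}{x^2}-(p-2)x^{p-3}(h-xh').
\end{equation}
By (\ref{log}), $h'>0$ and $h-xh'>0$. So again $h'''<0$ wherever
$h''\leq 0$, and the last paragraph of the proof of Theorem
\ref{thm:convex} shows that $h''>0$.

If $\theta(p-1)\geq 1$, then $V^{-\theta}=h^{\theta(p-1)}$ is strictly
convex as well. If $\theta(p-1)<1$, then $V^{-\theta}$ is strictly
increasing and is $o(x)$ at infinity, because $x^{p-1}V(x)\to 1$ by
(\ref{def}). Such a function cannot be convex. \qed

\noindent{\bf Remark:} Section 1.3 of \cite{RW} asks when
$h=(V_m^p)^{1/(1-p)}$ satisfies the triangle inequality. This does not
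require convexity. Formula (\ref{log}) is valid for all $m>-1$ and all
positive $p\neq 1$, and it shows that $h(x)/x$ is decreasing. Hence, in
this whole range and for all $s,t>0$,
\[
h(s+t)=s\,\frac{h(s+t)}{s+t}+t\,\frac{h(s+t)}{s+t}<h(s)+h(t).
\]

\begin{thebibliography}{99}

\bibitem{A} H. Alzer, ``On a convexity theorem of Ruskai and Werner and
related results'', {\em Glasgow Math. J.} {\bf 47} (2005), 425--438.

\bibitem{BP} \'A. Baricz and T. K. Pog\'any, ``Inequalities for the
one-dimensional analogous of the Coulomb potential'', arXiv:1305.7510.

\bibitem{BR} R. Brummelhuis and M. B. Ruskai, ``A one-dimensional model
for many-electron atoms in extremely strong magnetic fields: maximum
negative ionization'', arXiv:math-ph/9902025.

\bibitem{BRW} R. Brummelhuis, M. B. Ruskai and E. Werner, ``One
dimensional regularizations of the Coulomb potential with application to
atoms in strong magnetic fields'', arXiv:math-ph/9912020.

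\bibitem{FS} R. A. C. Ferreira and T. Simon, ``Convolution of beta prime
distribution'', arXiv:2108.09244.

\bibitem{GU} A. Gasull and F. Utzet, ``Approximating Mills ratio'',
arXiv:1307.3433.

\bibitem{Mas} V. Mascioni, ``A generalization of an inequality related to
the error function'', {\em Nieuw Arch. Wisk.} {\bf 17} (1999); cited here
as reported in \cite{RW}.

\bibitem{RW} M. B. Ruskai and E. Werner, ``Study of a class of
regularizations of $1/|x|$ using Gaussian integrals'', {\em SIAM J. Math.
Anal.} {\bf 32} (2000), 435--463. Section numbers refer to
arXiv:math/9902121.

\bibitem{Sa} M. R. Sampford, ``Some inequalities on Mill's ratio and
related functions'', {\em Ann. Math. Statist.} {\bf 24} (1953), 130--132.

\bibitem{Se} J. Segura, ``On bounds for ratios of contiguous
hypergeometric functions'', arXiv:2408.05573.

\bibitem{SzW} S. J. Szarek and E. Werner, ``A nonsymmetric correlation
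inequality for Gaussian measure'', {\em J. Multivariate Anal.} {\bf 68}
(1999), 193--211.

\end{thebibliography}

\end{document}
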